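\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ff}{\mathfrak F}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Adiabatic limits of Bridgeland stability]{Harder-Narasimhan filtrations in large volume and adiabatic limits of Bridgeland stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

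\begin{abstract}
We consider Bridgeland stability conditions on a smooth projective variety of any dimension, with polarisation $\sum a_jH_j$ for globally generated classes $H_j$. We show that every object of the derived category has only finitely many Harder-Narasimhan filtrations once all the $a_j$ are large, with no restriction on their ratios. Hence Bridgeland stability converges along every semialgebraic path on which the $a_j$ tend to infinity, including adiabatic paths that approach the boundary of the ample cone. The limit is an explicit stability on perverse coherent sheaves, and it has the Harder-Narasimhan property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Stable sheaves on a fibration are usually studied with a polarisation for which the fibers are much smaller than the base. Friedman-Morgan-Witten's spectral bundles on elliptic fibrations are stable in this adiabatic regime \cite{FMW}. For complexes, degenerating the polarisation leads to notions of stability in which phases are germs of functions. Examples are Bayer's polynomial stability \cite{Ba}, Toda's limit stability \cite{To}, and the limit tilt stability with which Lo describes Fourier-Mukai transforms of slope stable sheaves on elliptic threefolds \cite{Lo}.

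Each of these notions is defined directly at the limit, and its Harder-Narasimhan (HN) property needs a separate proof. They are meant to describe Bridgeland stability conditions far out in the K\"ahler cone. Since Li has now constructed Bridgeland stability conditions on every smooth projective variety \cite{Li}, we can ask in general whether they do. Does the H\textsc{N} filtration of a fixed object settle down as the polarisation degenerates, and can its final value be computed at the limit? The difficulty is that the destabilising subobject may change with the polarisation, so that no single object destabilises in the limit.

\subsection{Main results}
Let $X$ be a smooth complex projective variety. Let $H_1,\dots,H_m$ be globally generated line bundles that define a closed embedding of $X$ into a product of projective spaces, with normal bundle $\mathcal N$. The individual $H_j$ need not be ample or big. For $\tau\in\CC^m$ we put $B+i\omega=\sum\tau_jH_j$ and
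\[
Z_\tau(E)=-\int_Xe^{-B-i\omega}\,\ch(E)\,\td(\mathcal N)^{-1}.
\]
For $\theta\in(0,1)$ and large $T$, let $D^X_\theta(T)$ be the set of $\tau$ such that
\[
-\tau_j=r_je^{-i\pi\theta_j},\qquad r_j\ge T,\qquad|\theta_j-\theta|\le1/T\qquad\text{for all }j.
\]
The usual large volume regime, in which $B$ is bounded and all $\Im\tau_j$ are large, lies in $D^X_{1/2}(T)$. Li's method gives Bridgeland stability conditions $\sigma_\tau$ with central charge $Z_\tau$ on these regions (see \ref{para:X}).

\begin{thm}[Theorem \ref{thm:finite}]\label{thm:intro1}
For every $E\in D^b(X)$ and $\theta\in(0,1)$ there is a $T$ such that $D^X_\theta(T)$ is a finite union of semialgebraic sets, on each of which the HN filtration of $E$ with respect to $\sigma_\tau$ is constant.
\end{thm}

The ratios $r_j/r_k$ are unrestricted, so the region contains all adiabatic directions and all competitions between different rates of growth.

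\begin{thm}[Theorem \ref{thm:limit}]\label{thm:intro2}
Let $\tau(t)$ be a semialgebraic path with $r_j\to\infty$ and $\theta_j\to\theta$ for all $j$. As $t\to\infty$, the hearts of $\sigma_{\tau(t)}$ at any non-critical phase converge to an explicit category $\Ac$ of perverse coherent sheaves. The limit stability that $Z_{\tau(t)}$ defines on $\Ac$ has the HN property, and the limit HN filtration of each object of $\Ac$ is its $\sigma_{\tau(t)}$-HN filtration for all $t\gg0$.
\end{thm}

Thus, on $\Ac$,
\[
\text{limit semistable}\quad\Longleftrightarrow\quad\text{Bridgeland semistable for all }t\gg0 .
\]
When $B+i\omega$ moves along a ray in an ample direction, the left side is one of Bayer's polynomial stability conditions. On an elliptic threefold, we deduce that reflexive sheaves that are slope stable in the adiabatic sense are Bridgeland semistable at finite volume (Corollary \ref{cor:elliptic}).

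The threshold $T$ depends on $E$ and is not effective. We make no claim about the number of walls for a whole numerical class.

\medskip
\noindent\textbf{Main ideas of proofs.} We work on a power of an elliptic curve. There the central charge is affine in each of its variables, and each partial derivative is the central charge of the restriction to a fiber.

The subobjects whose phase is close to that of a given object need not form a bounded family. For example, on $\PP^1\times\PP^1$ a saturated subsheaf $\OO(-k,0)\subset\OO^{\oplus2}$ has slope close to zero for arbitrarily large $k$, provided the polarisation is sufficiently degenerate. We replace boundedness by an inequality. To a Bridgeland subobject $G$ of $F$ we attach a perverse subobject $I$ of $F$ in a way that commutes with restriction to fibers. We then show that the class of $G$ differs from a bounded truncation of the class of $I$ by a vector that lowers the phase by a definite amount (Proposition \ref{prop:key}). Induction on restrictions controls the partial derivatives of this difference. We integrate them while shrinking the volume back to a fixed size, and discard on the way the parts of $G$ whose phases drift too far. A pigeonhole argument then gives finiteness.

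\subsection{Relation to prior work}
On surfaces, Bayer compared polynomial stability with Bridgeland stability along rays \cite[Proposition 4.1]{Ba}, and Lo-Qin bounded the walls along such rays \cite{LQ}. Degenerating polarisations on elliptic surfaces were studied by Liu-Lo-Martinez \cite{LLM}. On threefolds, asymptotic results for a fixed polarisation appear in \cite[Section 6]{BMT} and \cite{JM,JMM}.

The closest work in arbitrary dimension is that of Xu \cite{Xu}. For a fixed polarisation and a ray with $\theta$ close to $0$, he proves that eventual Bridgeland stability is Gieseker stability, with a threshold that is uniform for the Gieseker semistable sheaves of a given class. He also finds the limit heart for $\theta$ close to $0$ or $1$, and predicts perverse coherent limits in the other directions. Theorem \ref{thm:intro2} confirms that the limits are perverse coherent. The strategy of first concentrating phases and then studying exact sequences of small phase width follows his. His proof rests on Grothendieck's boundedness lemma, which is unavailable when the polarisation degenerates.

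The stability conditions come from \cite{Liu,FLZ,LMPSZ,Po,Li}. Products of projective spaces were used in this construction in \cite{LLL,GRRZ,LLPZ}, and we claim no novelty for Section \ref{sec:prelim}. The use of restriction to fibers to control the variation of phases is related to \cite{CF}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} sets up the stability conditions and the perverse t-structures. In Section \ref{sec:phases} we compute limits of phases. Section \ref{sec:compare} proves the main inequality, and Section \ref{sec:HN} deduces Theorems \ref{thm:intro1} and \ref{thm:intro2}. Section \ref{sec:elliptic} treats Weierstra{\ss} elliptic threefolds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stability conditions}
All functors are derived, and stability conditions $\sigma=(Z,\Pc)$ satisfy the support property. We write $\phi^\pm(E)$ for the extreme HN phases, with $\phi^\pm(0)=\mp\infty$. The mass $m(E)$ is the sum of $|Z|$ over the HN factors. It is subadditive in exact triangles \cite{Ik}. If $|\frac{d}{ds}Z(E)|\le K|Z(E)|$ for all semistable $E$ along a path of stability conditions, then $\phi^\pm(E)$ and $\log m(E)$ are $K$-Lipschitz along the path, for every $E\ne0$ (see \cite{Br} and \cite[Section 2]{CF}).

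We use two criteria of Polishchuk for a finite morphism $f:Y\to Y'$ of smooth projective varieties (\cite[Corollary 2.2.2]{Po} and \cite[Proposition 3.4]{Li}).
\begin{itemize}
\item[(P1)] If $\sigma$ is a stability condition on $Y'$ and $f_*\OO_Y\otimes\Pc(\phi)\subset\Pc(\ge\phi)$ for all $\phi$, then the categories $\{E:f_*E\in\Pc(\phi)\}$ and $Z\circ f_*$ form a stability condition on $Y$.
\item[(P2)] If $f$ is surjective, $\sigma$ is a stability condition on $Y$ and $f^*f_*\Pc(\phi)\subset\Pc(\le\phi)$ for all $\phi$, then the categories $\{E:f^*E\in\Pc(\phi)\}$ and $Z\circ f^*$ form a stability condition on $Y'$.
\end{itemize}

\begin{lem}\label{lem:constant}
Let $\Sigma$ be a connected set of stability conditions on which the classes of the HN factors of $E$ lie in a finite set $W$. Suppose that for all $w,w'\in W$ the condition $Z(w)\overline{Z(w')}\in\RR_{>0}$ holds everywhere or nowhere on $\Sigma$. Then the HN filtration of $E$ is constant on $\Sigma$.
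\end{lem}

\begin{proof}
For $\sigma'$ near $\sigma\in\Sigma$, the $\sigma'$-HN filtration of $E$ is obtained by refining the $\sigma$-HN filtration. Suppose a $\sigma$-HN factor of phase $\phi$ is unstable along a sequence $\sigma'\to\sigma$ in $\Sigma$. We may assume that its first two $\sigma'$-HN factors have fixed classes $w,w'$. By the support property, $Z_\sigma(w)$ and $Z_\sigma(w')$ lie in $\RR_{>0}e^{i\pi\phi}$. So $w,w'$ also have aligned charges at $\sigma'$, although the two factors have distinct phases close to $\phi$. This contradiction shows that the filtration is locally constant.
\end{proof}

On a compact set of stability conditions the mass of $E$ is bounded, so a finite set $W$ exists. Hence the HN filtration of $E$ is piecewise constant along a compact real analytic path.

\subsection{Powers of an elliptic curve}
Let $C$ be an elliptic curve and $A=C^n$. A \emph{$j$-fiber} is a fiber $D$ of the $j$-th projection. We write $h_j$ for its class and $E|_D=E\otimes\OO_D\in D^b(A)$. For $J\subset\{1,\dots,n\}$ put
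\[
v_J(E)=\int_A\Big(\prod_{j\in J}h_j\Big)\ch(E),\qquad v(E)=(v_J(E))_J\in\Lambda=\ZZ^{2^n}.
\]
Define $(\partial_jv)_J=v_{J\cup\{j\}}$ if $j\notin J$, and $(\partial_jv)_J=0$ otherwise. Then $v(E|_D)=\partial_jv(E)$ for a $j$-fiber $D$. For $z\in\CC^n$ with $z_j=r_je^{-i\pi\theta_j}$, we write $z^J=\prod_{j\in J}z_j$, $r^J=\prod_{j\in J}r_j$ and $\theta_J=\sum_{j\in J}\theta_j$, and we set
\[
Z_z(v)=-\sum_Jv_Jz^J,\qquad\|v\|_z=\sum_J|v_J|\,r^J .
\]
Note that $\partial Z_z(v)/\partial z_j=Z_z(\partial_jv)$. The following are known for stability conditions on $A$ with respect to $v$.
\begin{itemize}
\item[(S1)] All skyscraper sheaves are stable of the same phase, and a stability condition is determined by this phase and its central charge (\cite{FLZ,LMPSZ}; see \cite[Theorem 5.1]{Li}).
\item[(S2)] There is a stability condition with central charge $Z_{(-i,\dots,-i)}$ and skyscrapers of phase $1$ (\cite{Liu,LMPSZ}; see \cite[Theorem 5.2]{Li}).
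\item[(S3)] For a $j$-fiber $D$ we have $\phi^+(E(-D))\le\phi^+(E)$ and $\phi^-(E(D))\ge\phi^-(E)$ \cite[Lemmas 2.2, 2.3]{Li}.
\item[(S4)] $\mathrm{Pic}^0(A)$ fixes every stability condition \cite[Theorem 3.5.1]{Po}, and $\OO_A$ is stable \cite[Section 2]{FLZ}.
\item[(S5)] If skyscrapers have phase $1$, then $\Pc(0,1]\subset D^{[-n,0]}$ and $\Coh(A)\subset\Pc[-n,1]$ \cite[Lemma 2.11]{FLZ}.
\end{itemize}

\begin{lem}\label{lem:family}
There is an $R>0$ and a continuous family $\sigma_z=(Z_z,\Pc_z)$, defined when $\Im z_j\le-R$ for all $j$, in which skyscrapers have phase $1$. If the $\theta_j$ lie in a compact subset of $(0,1)$, there is a constant $K$ with
\begin{equation}\label{eq:support}
\|v(E)\|_z\le K\,m_z(E)\qquad\text{for all }E\in D^b(A).
\end{equation}
\end{lem}

\begin{proof}
By (S2) and Bridgeland's deformation theorem, $\sigma_{z'}$ exists with a uniform support constant for $z'$ in a compact neighbourhood of $(-i,\dots,-i)$. For large $R$ we can write $z_j=m_j^2z'_j+k_j$ with such a $z'$ and integers $m_j>0$, $k_j$. Let $f$ be the isogeny $(m_1,\dots,m_n)$ of $A$, and let $L$ be a line bundle of class $\sum k_jh_j$. Declare $E\in\Pc_z(\phi)$ if $f_*(E\otimes L)\in\Pc_{z'}(\phi)$. By (P1) and (S4) this is a stability condition, and its central charge is $Z_z$. By (S1) and the deformation theorem, it is independent of the choices and continuous in $z$.

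For semistable $E$, the sum $\sum_J|v_J(E\otimes L)|\prod_{j\in J}m_j^2$ is at most a constant times $|Z_z(E)|$. If the $\theta_j$ lie in a compact set, then $r_j$ and $|k_j|$ are $O(m_j^2)$, and \eqref{eq:support} follows.
\end{proof}

Let $\DD$ denote Grothendieck duality, normalised so that it fixes skyscrapers. Comparing central charges and using (S1), we obtain
\begin{equation}\label{eq:symmetry}
\phi^\pm_z(E\otimes L)=\phi^\pm_{z+k}(E),\qquad m_z(E\otimes L)=m_{z+k}(E),\qquad\phi^+_z(E)=2-\phi^-_{-\bar z}(\DD E),
\end{equation}
where $L$ has class $\sum k_jh_j$. For $\theta\in(0,1)$ and large $T$ put
\[
D(T)=D_\theta(T)=\{z:\ r_j\ge T,\ |\theta_j-\theta|\le1/T\text{ for all }j\}.
\]
By \eqref{eq:support}, the functions $\phi^\pm_z(E)$ and $\log m_z(E)$ are Lipschitz in $(\log z_1,\dots,\log z_n)$ on $D(T)$, with a constant independent of $E$. In particular, tensoring with a fixed line bundle changes phases by $O(1/T)$.

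The stable object $\OO_A$ has phase $1-\sum\theta_j+2k$, where $k\in\ZZ$ is independent of $z$. Letting all $\theta_j\to1$ and using (S5) gives $k\ge0$. Thus
\begin{equation}\label{eq:O}
\phi_z(\OO_A)\ge1-\textstyle\sum_j\theta_j .
\end{equation}

\subsection{Our stability conditions on $X$}\label{para:X}
Let $e:X\hookrightarrow\PP=\prod_j\PP^{n_j}$ be the embedding given by the $H_j$. Put $n=\sum n_j$, and let $q:A\to\PP$ be the product of the quotient maps $C^{n_j}\to C^{n_j}/((\ZZ/2)^{n_j}\rtimes S_{n_j})=\PP^{n_j}$. Given $\tau\in D^X_\theta(T)$, let $z\in D_\theta(T)$ be equal to $-2\tau_j$ on the $j$-th block of coordinates. We set
\begin{equation}\label{eq:defX}
\Pc_\tau(\phi)=\{E\in D^b(X):q^*e_*E\in\Pc_z(\phi)\}.
\end{equation}
By Riemann-Roch, $Z_z(q^*e_*E)=\deg(q)\,Z_\tau(E)$. We recall Li's argument \cite[Section 6]{Li} that $\sigma_\tau=(Z_\tau,\Pc_\tau)$ is a stability condition for large $T$.

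The functor $q^*q_*$ is filtered by functors $g^*(-)\otimes L^{-1}$, where $g$ is a deck transformation and $L$ is given by a sum of fibers. For one block, this follows from \cite[Corollary 4.2]{Li} and the two-step filtration for the double cover $C\to\PP^1$. For several blocks one takes external products of kernels. Each $g$ fixes $\sigma_z$ by (S1), so (S3) and (P2) give a stability condition on $\PP$.

Next, resolve $e_*\OO_X$ by $\OO_\PP$ and sums of line bundles $L_1,\dots,L_{n+1}$, with final kernel $M$. Let $E\in D^b(\PP)$ be semistable of phase $\phi\in(0,1]$. The objects $E\otimes L_a[a]$ have phases at least $\phi$ for large $T$, and so does $E\otimes M[n+2]$ by (S5). Hence (P1) applies to $e$.

By \eqref{eq:defX}, the functor $q^*e_*$ takes HN filtrations to HN filtrations.

\subsection{Perverse coherent sheaves}\label{para:perverse}
Fix $\theta$, and let $Y$ be $X$ or $A$. For a scheme point $x\in Y$, write $d(x)$ for the dimension of its closure and $H^k_x$ for local cohomology at $x$. For $E\in D^b(Y)$ put
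\begin{align*}
\lambda^-(E)&=\min\{1-\theta d(x)-k:\ H^k(E)_x\neq0\},\\
\lambda^+(E)&=\max\{1-\theta d(x)-k:\ H^k_x(E_x)\ne0\}.
\end{align*}
Local duality gives
\begin{equation}\label{eq:dual}
\lambda_\theta^+(E)=2-\lambda^-_{1-\theta}(\DD E).
\end{equation}
We call $\psi\in\RR$ \emph{critical} if $\psi+d\theta\in\ZZ$ for some integer $0\le d\le\dim Y$. For non-critical $\psi$, the perversity $d\mapsto\lfloor1-d\theta-\psi\rfloor$ is monotone and comonotone. Hence $\{\lambda^->\psi\}$ and $\{\lambda^+<\psi\}$ are the two halves of a bounded t-structure \cite{AB}. These t-structures are nested, so the categories
\[
\Pc_\infty(\psi)=\{E:\ \lambda^-(E)\ge\psi\ge\lambda^+(E)\}
\]
form a slicing. Its nonzero slices have critical phases, and its extreme phases are $\lambda^\pm$. We call its filtration of an object the \emph{perverse filtration}, and write $\mathrm{gr}_\psi$ for the functor that gives the factor of phase $\psi$. The functor $q^*e_*$ preserves $\lambda^\pm$.

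If $D\subset A$ is a $j$-fiber that is general with respect to $E$, then $H^k(E|_D)=H^k(E)|_D$ has smaller dimension than $H^k(E)$ or is zero. The same holds for $\DD E$, and $\DD(E|_D)\cong(\DD E)|_D[-1]$. By \eqref{eq:dual},
\begin{equation}\label{eq:general}
E\in\Pc_\infty(\psi)\quad\Longrightarrow\quad E|_D\in\Pc_\infty(\psi+\theta)\ \text{ for general }D.
\end{equation}
We write $E_J$ for the result of restricting $E$ to a general $j$-fiber for each $j\in J$. It is nonzero exactly when the support of $E$ surjects onto $C^J$.

\section{Phases of objects in the limit}\label{sec:phases}

In this section and the next, all objects are on $A$. By a bounded family we mean a subset of the fibers of a perfect complex over a base of finite type.

\begin{lem}\label{lem:restrict}
Let $D$ be a $j$-fiber.
\begin{itemize}
\item[(a)] If $E\in\Pc_z[a,b]$, then $E|_D\in\Pc_z[a,b+1]$.
\item[(b)] If $P$ is the last HN factor of $E$, of phase $\phi$, then $P|_D\in\Pc_z[\phi^-(E|_D),\phi+1]$.
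\item[(c)] If $P$ is the first HN factor of $E$, of phase $\phi$, then $P|_D\in\Pc_z[\phi,\phi^+(E|_D)]$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\OO_D(D)\cong\OO_D$, the object $E|_D$ is the cone both of $E(-D)\to E$ and of $E\to E(D)$. So (a) follows from (S3). For (b), take the triangle $E'\to E\to P$. By (a), the phases of $E'|_D[1]$ exceed $\phi+1$, while those of $P|_D$ are at most $\phi+1$. The triangle $E|_D\to P|_D\to E'|_D[1]$ then gives $\phi^-(P|_D)\ge\phi^-(E|_D)$. Part (c) is dual.
\end{proof}

Along a ray $s\mapsto e^sz$, the function $\phi^-(E)$ is continuous, and it is piecewise the phase of a fixed last HN factor $P$. For any choice of $j$-fibers $D_j$, its derivative is therefore
\begin{equation}\label{eq:ode}
\frac{d}{ds}\phi^-(E)=\frac1\pi\sum_j\Im\frac{z_jZ_z(P|_{D_j})}{Z_z(P)},
\end{equation}
where $z$ on the right denotes the current point of the ray. The same formula holds for $\phi^+(E)$ with the first HN factor.

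\begin{lem}\label{lem:mass}
There are $K$ and $T$ such that $r^J\le K\,m_z(E)$ whenever $z\in D(T)$ and $E_J\ne0$.
\end{lem}

\begin{proof}
Choose $N=\lfloor\delta r_j\rfloor$ distinct $j$-fibers $D_1,\dots,D_N$, for a small fixed $\delta>0$. In the triangle
\[
E(-\textstyle\sum D_a)\to E\to\bigoplus_aE|_{D_a},
\]
the first term has mass $O(m_z(E))$, by \eqref{eq:symmetry} and the Lipschitz bound. So some $E|_{D_a}$ has mass $O(m_z(E)/r_j)$. Repeating this for all $j\in J$ gives an object of mass $O(m_z(E)/r^J)$. It is nonzero, since the support of $E$ surjects onto $C^J$. By \eqref{eq:support}, the masses of nonzero objects are bounded below.
\end{proof}

\begin{prop}\label{prop:phases}
Given a bounded family and $\eta>0$, there is a $T$ such that
\[
\phi_z^-(E)\ge\lambda^-(E)-\eta,\qquad\phi^+_z(E)\le\lambda^+(E)+\eta
\]
for all $E$ in the family and all $z\in D(T)$.
\end{prop}

\begin{proof}
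The duals and the cohomology sheaves of a bounded family form bounded families. By \eqref{eq:symmetry} and \eqref{eq:dual}, it suffices to consider a bounded family $\mathfrak B$ of nonzero sheaves of dimension at most $d$, and to show for every $\theta$ that
\[
f(\theta):=\lim_{T\to\infty}\ \inf\{\phi_z^-(E):E\in\mathfrak B,\ z\in D_\theta(T)\}\ \ge\ 1-d\theta .
\]
The function $f$ is continuous by the Lipschitz bound. Resolve the members of $\mathfrak B$ for $n+1$ steps by sums of finitely many fixed line bundles of class $-k\sum h_j$. Then \eqref{eq:O} and (S5) give $f(\theta)\ge1-n\theta$. The case $d=0$ is clear from (S1), and we use induction on $d$.

We claim that $f(\theta)<1-d\theta$ forces $f(\theta)\in\ZZ$. Otherwise, write $f=f(\theta)$ and choose $\gamma>0$ such that $f+3\gamma<1-d\theta$ and $[f-\gamma,f+\gamma]$ contains no integer. For large $T$, all $E\in\mathfrak B$ and all $z\in D(T)$ satisfy $\phi^-_z(E)\ge f-\gamma$. By induction they also satisfy $\phi_z^-(E|_{D_j})\ge1-(d-1)\theta-\gamma$ for general $D_j$.

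Suppose $\phi=\phi^-_z(E)\le f+\gamma$, and let $P$ be the last HN factor of $E$. By Lemma \ref{lem:restrict}(b), the phases of $P|_{D_j}$ lie in $[\phi+\theta+\gamma,\phi+1]$. So for large $T$, each HN factor of $P|_{D_j}$ contributes to the sum in \eqref{eq:ode} a complex number with argument in $\pi[\gamma/2,1-\theta/2]$. By \eqref{eq:support}, there are constants $c,c'>0$ with
\[
\frac{d}{ds}\phi^-(E)\ \ge\ c\,\frac{\sum_jr_j\,m_z(P|_{D_j})}{|Z_z(P)|}\ \ge\ c'\,\frac{\sum_{J\ne\emptyset}|v_J(P)|r^J}{|Z_z(P)|}\ \ge\ c'|\sin\pi\phi| .
\]
The last term is bounded below by a positive constant. Hence there is an $s_0$, independent of $E$ and $z$, such that $\phi^-_{e^{s_0}z}(E)\ge f+\gamma$. Since $D(e^{s_0}T)\subset e^{s_0}D(T)$, this contradicts the definition of $f$ and proves the claim.

Suppose now that the open set $\{\theta:f(\theta)<1-d\theta\}$ has a component $(a,b)$. By the claim, $f$ is a constant integer $k\le0$ on it. We have $a>0$, because $f(\theta)\ge1-n\theta$. Then $k=f(a)\ge1-da>1-d\theta>k$ for $\theta\in(a,b)$, which is absurd.
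\end{proof}

Applying this to the factors of the perverse filtration, we obtain the following on $A$, and hence on $X$.

\begin{cor}\label{cor:phases}
For each $E\neq0$, we have $\phi^\pm(E)\to\lambda^\pm(E)$ uniformly on $D(T)$ as $T\to\infty$. For large $T$, the HN filtration of $E$ refines its perverse filtration. A nonzero object of $\Pc_\infty(\psi)$ has nonzero class.
\end{cor}

\section{Bridgeland subobjects vs perverse subobjects}\label{sec:compare}

\subsection{The perverse subobject attached to a morphism}
Let $\alpha:G\to F$ be a morphism with $F\in\Pc_\infty(\psi)$ and cone $Q$. Define
\[
I(\alpha)=\ker\big(F\to\mathrm{gr}_\psi Q\big),\qquad\iota(\alpha)=v(I(\alpha))\in\Lambda,
\]
where the kernel is taken in the heart $\Pc_\infty[\psi,\psi+1)$. The slice $\Pc_\infty(\psi)$ is closed under subobjects in this heart. This gives the following properties.
\begin{itemize}
\item[(I1)] $I(\alpha)$ and $F/I(\alpha)$ lie in $\Pc_\infty(\psi)$. If $G,Q\in\Pc_\infty(\psi)$, then $I(\alpha)=G$.
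\item[(I2)] If $\alpha_1$ factors through $\alpha$, then $I(\alpha_1)\subset I(\alpha)$, with quotient in $\Pc_\infty(\psi)$.
\item[(I3)] $\iota(\alpha|_D)=\partial_j\iota(\alpha)$ for a general $j$-fiber $D$.
\end{itemize}
For (I3), apply \eqref{eq:general} to the perverse factors of $Q$, and to those of the kernel, image and cokernel of $F\to\mathrm{gr}_\psi Q$.

\subsection{Levels, widths and defects}\label{para:defect}
Fix $F_0\in\Pc_\infty(\psi)$, and put $\psi_k=\psi+k\theta$. For $0\le k\le n+1$, let $\Ff_k$ be the set of objects $F_0|_{D_1}\cdots|_{D_k}$, for arbitrary fibers $D_a$, that lie in $\Pc_\infty(\psi_k)$ and have support of dimension at most $n-k$. Each $\Ff_k$ is a bounded family, and $\Ff_{n+1}=\{0\}$. A general restriction of a member of $\Ff_k$ lies in $\Ff_{k+1}$.

Choose $\eps>0$ so small that
\[
\kappa:=\max(\theta,1-\theta)+2\eps<1,
\]
and so that, for each $k$, no critical value other than $\psi_k$ is within $2\eps$ of $\psi_k$. By Proposition \ref{prop:phases}, we may assume that $T$ is always large enough that $\Ff_k\subset\Pc_z[\psi_k-\eps,\psi_k+\eps]$ for $z\in D(T)$.

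A morphism of \emph{level} $k$ is a morphism $\alpha:G\to F$ with $F\in\Ff_k$. It has \emph{width} $\le w$ at $z$ if $G$ and the cone $Q$ both lie in $\Pc_z[\psi_k-w,\psi_k+w]$. Lemma \ref{lem:restrict}(a) gives, for $k\le n$ and general $D$,
\begin{equation}\label{eq:width}
\alpha\text{ has level $k$ and width}\le2\eps\quad\Longrightarrow\quad\alpha|_D\text{ has level $k+1$ and width}\le\kappa.
\end{equation}

Given integers $N_0,\dots,N_{2n+1}\ge0$, called \emph{cut-offs}, define $\rho_k:\Lambda\to\Lambda$ by letting $\rho_k(v)_J$ be the point of $[-N_{k+|J|},N_{k+|J|}]$ nearest to $v_J$. The map $\rho_k$ has finite image, and $\partial_j\rho_k=\rho_{k+1}\partial_j$. The \emph{defect} of a morphism $\alpha:G\to F$ of level $k$ is
\[
u(\alpha)=v(G)-\rho_k(\iota(\alpha))\in\Lambda .
\]
It depends only on the cut-offs $N_a$ with $a\ge k$. By (I3),
\begin{equation}\label{eq:du}
\partial_ju(\alpha)=u(\alpha|_D)\quad\text{for a general $j$-fiber }D.
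\end{equation}
Finally, for $\phi\in\RR$ put
\[
\ell_z^\phi(v)=\Im\big(e^{-i\pi\phi}Z_z(v)\big)=\sum_Jv_J\,r^J\sin\pi(\phi+\theta_J).
\]

\begin{lem}\label{lem:trim}
Fix $k$ and the cut-offs. There are $c>0$ and $T$ with the following property. If $\alpha$ has level $k$ and width $\le\kappa$ at $z\in D(T)$, then there is a morphism $\alpha'$ of width $\le\eps$ at $z$, with the same target, such that $x=u(\alpha)-u(\alpha')$ satisfies
\[
\ell^{\psi_k}_z(x)\le-c\|x\|_z .
\]
Moreover $\ell_z^{\psi_k}(x)<0$ unless $\alpha$ has width $\le\eps$.
\end{lem}

\begin{proof}
Write $\ell=\ell_z^{\psi_k}$. Take the HN triangle $G_1\to G\to P$ with $\phi^-(G_1)\ge\psi_k-\eps>\phi^+(P)$. Let $\alpha_1:G_1\to F$ be the composite and $Q_1$ its cone. The triangles $F\to Q_1\to G_1[1]$ and $P\to Q_1\to Q$ show that $Q_1\in\Pc_z[\psi_k-\eps,\psi_k+\kappa]$.

Next take the HN triangle $P'\to Q_1\to Q'$ with $\phi^-(P')>\psi_k+\eps\ge\phi^+(Q')$. Complete $F\to Q'$ to a triangle $G'\xrightarrow{\alpha'}F\to Q'$. Then $\alpha_1$ factors through $\alpha'$, and there is a triangle $G_1\to G'\to P'$. The two triangles containing $G'$ show that $\alpha'$ has width $\le\eps$.

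Put $\mu=m_z(P)+m_z(P')$. If $\mu=0$, then $\alpha=\alpha'$ and we are done. The phases of $P$ lie in $[\psi_k-\kappa,\psi_k-\eps)$, and those of $P'$ lie in $(\psi_k+\eps,\psi_k+\kappa]$. Hence $p=v(G)-v(G')=v(P)-v(P')$ satisfies
\begin{equation}\label{eq:p}
\ell(p)\le-c_0\mu,\qquad\|p\|_z\le K\mu,
\end{equation}
where $c_0=\min(\sin\pi\eps,\sin\pi\kappa)>0$.

We now estimate $y=\rho_k(\iota(\alpha))-\rho_k(\iota(\alpha_1))$. By (I2), $M=I(\alpha)/I(\alpha_1)$ lies in $\Pc_\infty(\psi_k)$. The set $\Delta=\{J:M_J\neq0\}$ is closed under taking subsets. We have $y_J=0$ for $J\notin\Delta$, and $|y_J|\le2\max_aN_a$ for all $J$.

If $P_J=0$, then $\alpha$ and $\alpha_1$ have isomorphic restrictions to the corresponding general fibers. So $v(M_J)=0$ by (I3), and $M_J=0$ by Corollary \ref{cor:phases}. Lemma \ref{lem:mass}, applied to $P$, therefore gives $r^J=O(\mu)$ for all $J\in\Delta$.

If $J$ is maximal in $\Delta$, then $M_J$ is a nonzero object of $\Pc_\infty(\psi_k+|J|\theta)$ with finite support. Hence $\psi_k+|J|\theta\in\ZZ$, and $|\sin\pi(\psi_k+\theta_J)|\le\pi n/T$. If $J\in\Delta$ is not maximal, then $r^J\le r^{J'}/T$ for some $J'\in\Delta$. It follows that
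\[
\|y\|_z=O(\mu),\qquad|\ell(y)|=O(\mu/T),
\]
with constants that depend only on $n$, $\theta$ and the cut-offs. The same argument with $P'$ in place of $P$ gives these bounds for $y'=\rho_k(\iota(\alpha'))-\rho_k(\iota(\alpha_1))$.

Since $x=p-y+y'$, we conclude from \eqref{eq:p} that $\ell(x)\le-c_0\mu/2$ for large $T$, and that $\|x\|_z=O(\mu)$.
\end{proof}

The next proposition is the main technical result.

\begin{prop}\label{prop:key}
Given $N_*$, there are cut-offs $N_a\ge N_*$ and constants $c>0$ and $T$ such that the following hold for every $k$, every $z\in D(T)$, and every morphism $\alpha$ of level $k$ and width $\le\kappa$ at $z$.
\begin{itemize}
\item[(a)] $\ell_z^{\psi_k}(u(\alpha))\le-c\,\|u(\alpha)\|_z$.
\item[(b)] If $u(\alpha)=0$, then $\alpha$ has width $\le\eps$ at $z$.
\end{itemize}
\end{prop}

\begin{proof}
We use descending induction on $k$, choosing $N_k$ at step $k$. At each step we may decrease $c$ and increase $T$. By Lemma \ref{lem:trim}, it suffices at each level to prove (a) for morphisms of width $\le\eps$. Indeed, the inequality in (a) is preserved under sums, and the last sentence of that lemma gives (b).

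Put $N_a=N_*$ for $a>n$. At level $n+1$ we have $Q=G[1]$, so width $\le\eps$ forces $G=0$, and (a) is trivial.

Now let $k\le n$, and assume the result at level $k+1$. Write $\ell_z=\ell_z^{\psi_k}$. Let $u^\circ$ be the defect at level $k$ computed with $N_k=0$. It differs from the eventual defect only in the coordinate $J=\emptyset$. For $v\in\Lambda$, let $v^+$ be the vector obtained by setting that coordinate to zero.

\medskip
\noindent\textbf{Step 1: the partial derivatives.} Suppose $\alpha$ has level $k$ and width $\le2\eps$ at $z$, and put $w=u^\circ(\alpha)$. By \eqref{eq:width}, \eqref{eq:du} and induction, $\ell_z^{\psi_k+\theta}(\partial_jw)\le-c\|\partial_jw\|_z$. Since $|\theta_j-\theta|\le1/T$, for large $T$ we obtain
\begin{equation}\label{eq:derivative}
\frac{\partial}{\partial r_j}\ell_z(w)=\ell_z^{\psi_k+\theta_j}(\partial_jw)\le-\frac c2\|\partial_jw\|_z .
\end{equation}

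\medskip
\noindent\textbf{Step 2: shrinking the volume.} Fix $T_0$ such that \eqref{eq:derivative}, and Lemma \ref{lem:trim} for $u^\circ$, hold on $D(T_0)$. By the Lipschitz bound, there is a $\beta\in(0,1)$ such that multiplying the radii $r_j$ by factors in $[\beta,1]$, within $D(T_0)$, changes all phases by at most $\eps$. We show that there are constants $K_1,c_1>0$ such that
\begin{equation}\label{eq:affine}
\ell_z(u^\circ(\alpha))\le K_1-c_1\|u^\circ(\alpha)\|_z
\end{equation}
whenever $\alpha$ has width $\le\eps$ at $z\in D(T_0/\beta)$.

For $s\ge0$, let $z(s)$ have the same angles as $z$ and radii $\max(T_0,\beta^sr_j)$. Choose an integer $b\ge1$ for which all radii of $z(b)$ equal $T_0$. Starting from $\alpha_0=\alpha$, we construct morphisms $\alpha_a$ of width $\le\eps$ at $z(a)$, for $a=0,\dots,b$. Given $\alpha_a$, it has width $\le2\eps$ at $z(s)$ for $s\in[a,a+1]$, and we let $\alpha_{a+1}$ be the result of applying Lemma \ref{lem:trim} to it at $z(a+1)$.

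Put $w_a=u^\circ(\alpha_a)$. Integrating \eqref{eq:derivative} gives
\[
\ell_{z(a)}(w_a)\le\ell_{z(a+1)}(w_a).
\]
On the first interval every radius is multiplied by $\beta$, so the integration gives the stronger inequality
\[
\ell_{z}(w_0)\le\ell_{z(1)}(w_0)-c_1\|w_0^+\|_z
\]
for a constant $c_1>0$. After decreasing $c_1$, Lemma \ref{lem:trim} gives
\[
\ell_{z(a+1)}(w_a)\le\ell_{z(a+1)}(w_{a+1})-c_1\,|(w_a-w_{a+1})_\emptyset| .
\]
Adding these inequalities, we obtain
\[
\ell_z(w_0)\le\ell_{z(b)}(w_b)+c_1|(w_b)_\emptyset|-c_1\|w_0\|_z .
\]
The morphism $\alpha_b:G_b\to F$ has width $\le\eps$ at $z(b)$, so $m_{z(b)}(G_b)\le|Z_{z(b)}(F)|/\cos\pi\eps$. The radii of $z(b)$ are fixed, and the classes of $\Ff_k$ form a finite set. By \eqref{eq:support}, $v(G_b)$ and hence $w_b$ are bounded independently of $\alpha$ and $z$. This proves \eqref{eq:affine}.

We now choose $N_k\ge\max(N_*,2K_1/c_1)$. Let $\alpha$ have width $\le\eps$ at $z\in D(T)$, with $T$ large. Write $w=u^\circ(\alpha)$, so that $\|u(\alpha)-w\|_z\le N_k$.

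\medskip
\noindent\textbf{Step 3: the case $w^+\neq0$.} Here $\|w\|_z\ge T$. If $T$ is large compared with $K_1$, $N_k$ and $1/c_1$, then \eqref{eq:affine} gives (a) with constant $c_1/2$.

\medskip
\noindent\textbf{Step 4: the case $w^+=0$.} We first show that $G,Q\in\Pc_\infty(\psi_k)$. Choose general $j$-fibers $D_j$. By \eqref{eq:du}, $u(\alpha|_{D_j})=0$ for all $j$. Follow the ray $e^sz$, $s\ge0$. As long as $\alpha$ has width $\le2\eps$, each $\alpha|_{D_j}$ has width $\le\eps$, by \eqref{eq:width} and (b) at level $k+1$.

Let $E$ be $G$ or $Q$, and assume $1/T\le\eps/2$. Suppose that $\phi=\phi^-(E)\le\psi_k-\frac32\eps$ at some such point of the ray. By Lemma \ref{lem:restrict}(b), the last HN factor $P$ of $E$ satisfies $P|_{D_j}\in\Pc[\phi+\theta_j,\phi+1]$. So every term of \eqref{eq:ode} is nonnegative, and $\phi^-(E)$ is nondecreasing there. In the same way, Lemma \ref{lem:restrict}(c) shows that $\phi^+(E)$ is nonincreasing whenever $\phi^+(E)\ge\psi_k+\frac32\eps$. Therefore $\alpha$ has width $\le\frac32\eps$ along the whole ray. By Corollary \ref{cor:phases} and the choice of $\eps$, we have $G,Q\in\Pc_\infty(\psi_k)$.

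By (I1), $\iota(\alpha)=v(G)$, and $w_\emptyset=v_\emptyset(G)$. If $|w_\emptyset|\le N_k$, then $u(\alpha)=0$. Otherwise $u(\alpha)$ is a positive multiple of $w$, and $\|w\|_z>2K_1/c_1$. Then \eqref{eq:affine} again gives (a) with constant $c_1/2$.
\end{proof}

\section{Harder-Narasimhan property of limit stability}\label{sec:HN}

\begin{prop}\label{prop:classes}
For $F_0\in\Pc_\infty(\psi)\subset D^b(A)$, there is a $T$ such that the classes of the $\sigma_z$-HN factors of $F_0$, for all $z\in D(T)$, form a finite set.
\end{prop}

\begin{proof}
Suppose not. Then there are points $z_\nu\in D(T_\nu)$ with $T_\nu\to\infty$, and steps $\alpha_\nu:G_\nu\to F_0$ of the $\sigma_{z_\nu}$-HN filtrations, such that the classes $v(G_\nu)$ are pairwise distinct. Let $\phi_\nu$ be the phase of the last HN factor of $G_\nu$. By Corollary \ref{cor:phases}, $\phi_\nu\to\psi$, and $\alpha_\nu$ has level $0$ and width $\le\eps$ for large $\nu$. Write $\ell_\nu=\ell_{z_\nu}^{\phi_\nu}$, $I_\nu=I(\alpha_\nu)$ and $\iota_\nu=v(I_\nu)$.

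Pass to a subsequence, and renumber, so that each coordinate of $\iota_\nu$ is either constant or tends to $+\infty$ or $-\infty$. Let $U$ be the set of $J$ for which $(\iota_\nu)_J\to s_J\infty$, where $s_J=\pm1$.

The fixed objects $I_1$ and $F_0/I_1$ lie in $\Pc_\infty(\psi)$. So for large $\nu$, $I_1$ is a subobject of $F_0$ in the heart $\Pc_{z_\nu}(\phi_\nu-\frac12,\phi_\nu+\frac12]$. In this heart $\ell_\nu$ is nonnegative on quotients of $G_\nu$ and nonpositive on subobjects of $F_0/G_\nu$. Considering $I_1\cap G_\nu$, we obtain
\begin{equation}\label{eq:max}
\ell_\nu(v(G_\nu)-\iota_1)\ge0 .
\end{equation}

Apply Proposition \ref{prop:key} with $N_*>\max_J|(\iota_1)_J|$. For large $\nu$ we have
\[
v(G_\nu)-\iota_1=u(\alpha_\nu)+x,
\]
where $x=\rho_0(\iota_\nu)-\iota_1$ is independent of $\nu$. Its coordinate $x_J$ vanishes for $J\notin U$, and is nonzero of sign $s_J$ for $J\in U$. Since $\phi_\nu\to\psi$, Proposition \ref{prop:key}(a) gives
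\begin{equation}\label{eq:neg}
\ell_\nu(u(\alpha_\nu))\le-\tfrac c2\|u(\alpha_\nu)\|_{z_\nu}\qquad\text{for large }\nu .
\end{equation}

Suppose $U\ne\emptyset$, and let $J$ be maximal in $U$. Fix a large $\nu$, and consider the general restriction $(I_\nu)_J\to(F_0)_J$. It has level $|J|$, and its source and cone lie in $\Pc_\infty(\psi_{|J|})$. Hence it has width $\le\eps$ on $D(T)$ for all sufficiently large $T$. By (I1) and the maximality of $J$, its defect has a single nonzero coordinate, namely the one indexed by $\emptyset$, and this coordinate has sign $s_J$. Proposition \ref{prop:key}(a) then says that
\[
s_J\sin\pi(\psi+|J|\theta)<0 .
\]
Now consider
\[
\ell_\nu(x)=\sum_{J\in U}x_J\,r^J\sin\pi(\phi_\nu+\theta_J),
\]
where $r^J$ and $\theta_J$ are those of $z_\nu$. For large $\nu$, the term of each maximal $J$ is at most a fixed negative multiple of $r^J$. Every other $J\in U$ is properly contained in a maximal $J'$, and then $r^J\le r^{J'}/T_\nu$. So $\ell_\nu(x)<0$ for large $\nu$. Together with \eqref{eq:neg}, this contradicts \eqref{eq:max}.

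Hence $U=\emptyset$ and $x=0$. Now \eqref{eq:max} and \eqref{eq:neg} force $u(\alpha_\nu)=0$. Thus $v(G_\nu)=\iota_1$ for all large $\nu$, a contradiction.
\end{proof}

\begin{thm}\label{thm:finite}
Let $E\in D^b(X)$ and $\theta\in(0,1)$. For some $T$, the region $D^X_\theta(T)$ has a finite semialgebraic partition such that the $\sigma_\tau$-HN filtration of $E$ is constant on each part.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:classes} to the finitely many perverse factors of $q^*e_*E$. By Corollary \ref{cor:phases} and \ref{para:X}, there is a $T$ such that the classes $v(q^*e_*P)$ of the HN factors $P$ of $E$ lie in a finite set $W$ for all $\tau\in D_\theta^X(T)$. The region $D^X_\theta(T)$ is semialgebraic, and so are the conditions $Z(w)\overline{Z(w')}\in\RR_{>0}$ for $w,w'\in W$. Partition the region according to these conditions, and then into connected components. There are finitely many parts, and Lemma \ref{lem:constant} applies to each.
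\end{proof}

\subsection{Limit stability along a path}
Let $\tau(t)$ be a semialgebraic path with $r_j\to\infty$ and $\theta_j\to\theta$ for all $j$, and write $\sigma_t=(Z_t,\Pc_t)$ for $\sigma_{\tau(t)}$. Fix a non-critical $\psi$. Let $\Ac=\Pc_\infty(\psi,\psi+1]$ be the category of perverse coherent sheaves on $X$ with perversity $d\mapsto\lfloor1-d\theta-\psi\rfloor$.

By Corollary \ref{cor:phases}, an object lies in $\Ac$ if and only if it lies in $\Pc_t(\psi,\psi+1]$ for all $t\gg0$. So for $0\ne E\in\Ac$, the argument of $Z_t(E)$ defines a germ $\phi_t(E)\in(\psi,\psi+1]$. Any two such germs are comparable, because the path is semialgebraic.

Following \cite{Ba,Lo}, we call $E\in\Ac$ \emph{limit semistable} if every nonzero subobject $M\subset E$ in $\Ac$ satisfies $\phi_t(M)\le\phi_t(E)$ for $t\gg0$. The threshold for $t$ may depend on $M$, so this definition involves only $\Ac$ and Chern characters.

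\begin{thm}\label{thm:limit}
With this notation:
\begin{itemize}
\item[(A)] Every $E\in D^b(X)$ has a filtration that is its $\sigma_t$-HN filtration for all $t\gg0$.
\item[(B)] A nonzero object of $\Ac$ is limit semistable if and only if it is $\sigma_t$-semistable for all $t\gg0$.
\item[(C)] Limit stability on $\Ac$ has the HN property, and its HN filtrations are those of (A).
\end{itemize}
\end{thm}

\begin{proof}
The path eventually lies in the region of Theorem \ref{thm:finite}. Being semialgebraic, it eventually stays in one part. This proves (A).

Every short exact sequence in $\Ac$ is exact in $\Pc_t(\psi,\psi+1]$ for $t\gg0$. So an object of $\Ac$ that is eventually $\sigma_t$-semistable is limit semistable. For any $E\in\Ac$, the steps and factors of the filtration in (A) lie in $\Pc_t(\psi,\psi+1]$ for $t\gg0$, and hence in $\Ac$. This filtration is therefore a filtration in $\Ac$ with limit semistable factors of strictly decreasing phases, which proves (C). If it has more than one factor, its first step destabilises $E$ in $\Ac$. This completes the proof of (B).
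\end{proof}

Part (A) also holds, for a given $E$, along every semialgebraic path in the region of Theorem \ref{thm:finite}. In particular, some of the $r_j$ may stay at large finite values.

\section{Slope stability vs Bridgeland stability on elliptic threefolds}\label{sec:elliptic}

Let $p:X\to S$ be a smooth projective Weierstra{\ss} elliptic threefold with section $\Theta$, and let $L$ be the pullback of an ample class on $S$. Choose $k$ such that $H_1=3\Theta+kL$ is very ample and $H_2=kL$ is globally generated. Take $B=0$ and
\[
\omega=u\Theta+vL=\tfrac u3H_1+\big(\tfrac vk-\tfrac u3\big)H_2,
\]
and write $\sigma_{u,v}$ for the resulting stability condition. As $u$ and $v/u$ tend to infinity, at any rates, $\tau$ enters every region $D^X_{1/2}(T)$.

We call a torsion-free sheaf $E$ \emph{adiabatically stable} if, for every subsheaf $M$ with $0<\rk M<\rk E$, the class $\xi=\rk(E)c_1(M)-\rk(M)c_1(E)$ satisfies
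\[
L^2\xi<0,\qquad\text{or}\qquad L^2\xi=0\ \text{ and }\ \Theta L\xi<0 .
\]
This is the lexicographic comparison of slopes used in \cite[Section 4]{Lo}. It holds, for example, if $E$ is stable on the generic fiber.

\begin{cor}\label{cor:elliptic}
Every $E\in D^b(X)$ has only finitely many $\sigma_{u,v}$-HN filtrations on $\{u\ge T,\ v\ge Tu\}$, for some $T$. If $E$ is an adiabatically stable reflexive sheaf, then $T$ can be chosen so that $E$ is $\sigma_{u,v}$-semistable on this whole region.
\end{cor}

\begin{proof}
The first statement is a case of Theorem \ref{thm:finite}. Suppose the second fails. Then there is a sequence with $u,v/u\to\infty$ along which $E$ is unstable with a fixed first HN factor $M$. Let $Q\ne0$ be the cone of $M\to E$.

Take $\theta=\frac12$ in \ref{para:perverse}. A reflexive sheaf lies in $\Pc_\infty(-\frac12)$. Every object of this slice has cohomology only in degrees $0$ and $1$, with $H^0$ torsion-free and $H^1$ of dimension at most $1$. By Corollary \ref{cor:phases}, $M$ and $Q$ lie in this slice. So $H^0(M)\subset E$, and $Q$ is a nonzero torsion-free sheaf. Since $E$ is reflexive, $\mathrm{Ext}^1(H^1(M),E)=0$. As $M\to E$ is nonzero, it follows that $H^0(M)\ne0$. Thus $0<\rk M<\rk E$. The class $\xi$ of $H^0(M)$ equals that of $M$, and adiabatic stability gives
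\[
\omega^2\xi=v^2L^2\xi+2uv\,\Theta L\xi+u^2\Theta^2\xi\le-uv
\]
far along the sequence.

With $\ch'=\ch\cdot\td(\mathcal N)^{-1}$, the central charge is
\[
Z=\tfrac12\omega^2\ch'_1-\ch_3'+i\big(\omega\,\ch_2'-\tfrac16\omega^3\ch'_0\big).
\]
Since $\omega^3$ is comparable to $uv^2$, we find
\[
\Im\big(Z(M)\overline{Z(E)}\big)=\tfrac1{12}\,\omega^3\cdot\omega^2\xi+O(v^3)\le-c\,u^2v^3+O(v^3)<0 .
\]
The phases of $M$ and $E$ both tend to $-\frac12$, so $M$ has smaller phase than $E$. This is impossible for the first HN factor of an unstable object.
\end{proof}

Reflexivity enters the last step through the same vanishing of extensions by one-dimensional sheaves as in \cite{Lo}. Lo's limit tilt stability is defined along a curve with $u\to0$, which lies outside our region, and we do not compare it with the limits obtained here.

\end{document}
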